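# A short proof of the primal–dual guarantee for greedy covering systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peis, Verschae and Wierz proved that their primal–dual greedy algorithm, run on the truncation of a greedy system, returns a vector of cost at most $(b\delta+1)\,\mathrm{OPT}$, and at most $b\delta\,\mathrm{OPT}$ when the demands are nonnegative. We give a self-contained proof with the same constants. It replaces their seven supporting lemmas by two short ones and does not use modularity of the row lattice. We also show by a two-variable example that their output can be infeasible, contrary to their claim. Our proof gives feasibility whenever the monotonicity property on which their argument relies holds. For every greedy system, it gives a corrected output that is feasible and satisfies the same cost bound.

## 1. The setting and the known result

Let $E$ be a finite set. Let $\mathcal L$ be a family of subsets of $E$, called *rows*, that contains $\emptyset$ and $E$. Let $A=(a_{S,e})$ be a nonnegative $\mathcal L\times E$ matrix with $a_{S,e}>0$ exactly when $e\in S$. Let $r:\mathcal L\to\mathbb R$ satisfy $r(\emptyset)\le 0$, and let $c\in\mathbb R_+^E$. The covering problem is
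$$\mathrm{OPT}=\min\{c^Tz: Az\ge r,\ z\in\mathbb Z_+^E\}.$$
We write $a_S$ for row $S$ of $A$, and $t^+=\max\{t,0\}$. We assume the following.

- **(G1)** $\mathcal L$ is closed under unions. Hence every subset of $E$ contains a unique largest row. Let $U\wedge S$ be the largest row in $U\cap S$, and let $\phi_e(S)$ be the largest row in $S\setminus\{e\}$.
- **(G2)** The function $r$ and every column of $A$ are nondecreasing under inclusion.
- **(G3)** For all rows $U,S$ and all $e\in S\setminus(U\wedge S)$,
$$\frac{r(S)-r(U\wedge S)}{a_{S,e}}\le\frac{r(U\cup S)-r(U)}{a_{U\cup S,e}}.$$

Every *greedy system* in the sense of Peis, Verschae and Wierz [1] satisfies these conditions. Their rows form an abstract lattice, but their (Prop2) and (Prop3) imply that rows are determined by their supports and that the support of a join is the union of the supports. So their order is inclusion, and (G1)–(G3) are their axioms with modularity omitted.

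### The truncation

Define
$$g_e(S)=r(S)-r(\phi_e(S)),\qquad d_e(S)=r(S)^+-r(\phi_e(S))^+.$$
Both are nonnegative, and both vanish if $e\notin S$. The *truncation* $A'$ has entries
$$a'_{S,e}=\min\{a_{S,e},\,d_e(S)\}.$$
Thus $a'_{S,e}>0$ exactly when $d_e(S)>0$. In that case put $m_e(S)=\lceil d_e(S)/a'_{S,e}\rceil$. Otherwise put $m_e(S)=0$.

### The algorithm of [1]

Start with $y=0\in\mathbb R^{\mathcal L}$ and $S_1=E$. For $j=1,2,\dots$, as long as $r(S_j)>0$:

1. Raise $y_{S_j}$ as far as the dual constraints $\sum_S y_Sa'_{S,e}\le c_e$ $(e\in E)$ allow, possibly by zero.
2. Choose an element $e_j$ that blocks a further increase: its constraint is tight and $a'_{S_j,e_j}>0$.
3. Put $S_{j+1}=\phi_{e_j}(S_j)$.

We check below that a blocking element exists. By induction, $S_j$ is the largest row avoiding $e_1,\dots,e_{j-1}$. The rows strictly decrease, so the loop ends after some number $\ell$ of steps with $r(S_{\ell+1})\le0$. The output is
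$$x^*_{e_j}=m_{e_j}(S_j)\qquad(1\le j\le\ell),$$
with all other coordinates zero.

### The parameters

Call a pair $(S,e)$ *regular* if $a'_{S,e}>0$ and at least one of $r(\phi_e(S))\ge0$ and $a'_{S,e}=a_{S,e}$ holds.

- Let $\delta\ge1$ be the least number such that $a'_{E,e}\le\delta\,a'_{S,e}$ for all regular pairs.
- Let $b=1$ if $d_e(S)/a'_{S,e}$ is an integer whenever $a'_{S,e}>0$, and $b=2$ otherwise.
- Let $\eta=0$ if $r\ge0$, and $\eta=1$ otherwise.

The main theorem of [1], Theorem 1 there, states that every greedy system satisfies
$$c^Tx^*\le(b\delta+\eta)\,\mathrm{OPT}.$$

It extends Edmonds's greedy theorem for contra-polymatroids [3] and the 2-approximation of Carnes and Shmoys for knapsack cover [4], which uses the inequalities of Carr, Fleischer, Leung and Phillips [5]. Related precursors are Wolsey's formulation of submodular cover [6] and Fujito's primal–dual algorithm for it [7]. A later talk by Peis, Rieken, Verschae and Wierz [2] sets up the framework with $\mathcal L=2^E$. The only proof of the general theorem that I know is the one in [1]. The separate theorem of [1] on product systems is not considered here.

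## 2. What is new

For the same run of the algorithm, define
$$\hat x_{e_j}=\max\{m_{e_j}(T):T\in\mathcal L,\ T\subseteq S_j\}\qquad(1\le j\le \ell),$$
with all other coordinates zero. Clearly $x^*\le\hat x$.

**Theorem.** *Assume (G1)–(G3).*

**(a)** *The systems $Az\ge r$ and $A'z\ge r$ have the same solutions in $\mathbb Z_+^E$.*

**(b)** *The vector $\hat x$ is feasible.*

**(c)** $c^Tx^*\le c^T\hat x\le(b\delta+\eta)\,r^Ty\le(b\delta+\eta)\,\mathrm{OPT}$.

**(d)** *We have $x^*=\hat x$, so $x^*$ is feasible, if*
$$\text{for each } e,\quad g_e(S)/a_{S,e}\ \text{ is nondecreasing on the rows containing } e. \tag{M}$$
*Condition (M) holds if $\mathcal L=2^E$. It also holds if each column of $A$ takes only one nonzero value.*

Part (c) contains Theorem 1 of [1] with the same algorithm, the same constants and no additional hypothesis.

Lemma 3 of [1] asserts that (M) always holds, and Lemmas 5 and 7 there deduce that the greedy output is always feasible. These three statements are false in that generality, as Section 4 shows. Part (d) recovers feasibility whenever the conclusion of their Lemma 3 is true. This includes all three applications of Theorem 1 in [1] (contra-polymatroids, knapsack cover and set cover), since their columns take only one nonzero value. Parts (b) and (c) give a feasible solution with the claimed ratio for all greedy systems.

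The contributions are therefore the shorter proof, the removal of modularity, and the counterexample with its correction.

## 3. Proof

Two facts follow directly from the definitions:
$$d_e(S)\le a'_{S,e}\,m_e(S)\le b\,d_e(S), \tag{1}$$
$$a'_{S,e}=a_{S,e}\quad\text{or}\quad m_e(S)\le1. \tag{2}$$
For (1), use $q\le\lceil q\rceil\le2q$ for $q\ge1$. For (2), note that $a'_{S,e}\ne a_{S,e}$ forces $a'_{S,e}=d_e(S)$.

**Lemma 1.** *For each $e$, the quantities $g_e(S)$, $d_e(S)$ and $a'_{S,e}$ are nondecreasing in $S$.*

*Proof.* Let $S\subseteq T$ be rows. If $e\notin S$, then $g_e(S)=0\le g_e(T)$. Otherwise put $U=\phi_e(T)$. A row lies in $U\cap S$ exactly when it lies in $S\setminus\{e\}$, so $U\wedge S=\phi_e(S)$. Since $U\cup S\subseteq T$, conditions (G3) and (G2) give
$$\frac{g_e(S)}{a_{S,e}}\le\frac{g_e(T)}{a_{U\cup S,e}}\le\frac{g_e(T)}{a_{S,e}}. \tag{3}$$
So $g_e$ is nondecreasing. Next,
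$$d_e(S)=\min\{g_e(S),\,r(S)^+\},$$
because both sides equal $g_e(S)$ if $r(\phi_e(S))\ge0$, and $r(S)^+$ otherwise. Thus $d_e(S)$ and $a'_{S,e}$ are minima of nondecreasing functions. ∎

**Lemma 2.** *Let $z\ge0$, and let $S$ be an inclusion-minimal row with $a'_Sz<r(S)$. Then $z_e<m_e(S)$ for every $e\in S$.*

*Proof.* Suppose that $e\in S$ and $z_e\ge m_e(S)$. The row $R=\phi_e(S)$ has $a'_{R,e}=0$. Minimality and $z\ge0$ give $a'_Rz\ge r(R)^+$. By Lemma 1 and (1),
$$a'_Sz\ \ge\ a'_{S,e}z_e+a'_Rz\ \ge\ d_e(S)+r(R)^+\ =\ r(S)^+,$$
a contradiction. ∎

**Proof of (a).** One direction follows from $A'\le A$. For the other, suppose that $z\in\mathbb Z_+^E$ violates $A'z\ge r$, and take a minimal violated row $S$. By (2) and Lemma 2, each $e\in S$ has $a'_{S,e}=a_{S,e}$ or $z_e=0$. Hence $a_Sz=a'_Sz<r(S)$. ∎

An integer vector with large enough entries satisfies $Az\ge r$, and therefore $A'z\ge r$. So $a'_S\neq0$ whenever $r(S)>0$, and the algorithm always finds a blocking element.

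**Proof of (b).** Suppose that $\hat x$ violates $A'\hat x\ge r$, and take a minimal violated row $S$. Since $r(S)>0\ge r(S_{\ell+1})$, we have $S\not\subseteq S_{\ell+1}$. So $S$ contains some $e_j$. For the least such $j$ we have $S\subseteq S_j$, and hence $\hat x_{e_j}\ge m_{e_j}(S)$. This contradicts Lemma 2. ∎

**Proof of (c).** Fix $1\le t\le j\le\ell$ and write $e=e_j$. Choose a row $T\subseteq S_j$ with $m_e(T)=\hat x_e$. Since $\hat x_e\ge m_e(S_j)\ge1$, we have $a'_{T,e}>0$, and we may take $T=S_j$ when $\hat x_e=1$.

If $(T,e)$ is regular, then Lemma 1 and (1) give
$$a'_{S_t,e}\,\hat x_e\le a'_{E,e}\,\hat x_e\le\delta\,a'_{T,e}\,m_e(T)\le b\delta\,d_e(T)\le b\delta\,d_e(S_j). \tag{4}$$
Otherwise (2) gives $\hat x_e=1$, so $T=S_j$ and $r(S_{j+1})<0$. This can happen only when $j=\ell$ and $\eta=1$, and then
$$a'_{S_t,e}\,\hat x_e\le d_e(S_t)\le r(S_t).$$

The row $S_t$ avoids $e_1,\dots,e_{t-1}$. Summing over $j\ge t$ therefore yields
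$$a'_{S_t}\hat x\le b\delta\sum_{j=t}^{\ell}\bigl(r(S_j)^+-r(S_{j+1})^+\bigr)+\eta\,r(S_t)=(b\delta+\eta)\,r(S_t).$$
The dual constraint of every $e_j$ is tight, so
$$c^Tx^*\le c^T\hat x=\sum_{t=1}^{\ell}y_{S_t}\,a'_{S_t}\hat x\le(b\delta+\eta)\,r^Ty.$$
Finally, by (a), every feasible integer vector $z$ satisfies $r^Ty\le y^TA'z\le c^Tz$. ∎

This completes the proof of the theorem of [1], and shows that $\hat x$ is a feasible solution with the same guarantee. It remains to show that no correction is needed under (M).

**Proof of (d).** For $e\in S$ we have $m_e(S)=\lceil d_e(S)/a_{S,e}\rceil$. Indeed, if $a'_{S,e}<a_{S,e}$, then both sides are $0$ or both are $1$. Put $h_e(S)=(-r(\phi_e(S)))^+$, which is nonnegative and nonincreasing in $S$. Then $d_e=(g_e-h_e)^+$, so
$$m_e(S)=\left\lceil\left(\frac{g_e(S)}{a_{S,e}}-\frac{h_e(S)}{a_{S,e}}\right)^{+}\right\rceil .$$
The first fraction is nondecreasing by (M), and the second is nonincreasing by (G2). Since $m_e$ vanishes on rows avoiding $e$, it is nondecreasing on all of $\mathcal L$. Hence $\hat x=x^*$.

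If $\mathcal L=2^E$, then $U\cup S=T$ in (3). If each column takes only one nonzero value, then $a_{U\cup S,e}=a_{T,e}$. In either case the first inequality in (3) is (M). ∎

## 4. The uncorrected output can be infeasible

Take $E=\{1,2\}$, $\mathcal L=\{\emptyset,\{1\},E\}$, $r(\emptyset)=0$, and the problem
$$\min\ z_1+z_2\qquad\text{subject to}\qquad z_1\ge2,\quad 3z_1+z_2\ge3,\quad z\in\mathbb Z_+^2.$$
The rows form a chain, which is a modular lattice, and (G1) and (G2) hold. Condition (G3) holds on every chain: it is an equality if $U\subseteq S$, and vacuous if $S\subseteq U$. So this is a greedy system in the sense of [1].

Here $d_1(E)=3$, $d_2(E)=1$ and $d_1(\{1\})=2$, so $A'=A$. The algorithm sets $y_E=1/3$, chooses $e_1=1$, and stops at $S_2=\emptyset$. It returns $x^*=(1,0)$, which violates $z_1\ge2$. The corrected vector $\hat x=(2,0)$ is optimal.

The error in [1] is the identity $S\vee\phi_e(T)=T$ for $e\in S\subseteq T$, which the proof of Lemma 3 attributes to modularity. It fails here for $S=\{1\}$, $T=E$ and $e=1$. Condition (M) fails as well: the ratio is $2$ at $S$ and $1$ at $T$.

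## 5. Comparison and remarks

**What is simpler.** The telescoping sum in (c) is the one used in [1], and the final summation is standard in the primal–dual method. A minimal violated row also appears in their proof of Lemma 6, which is our part (a). The savings are these.

1. Our Lemma 2 gives both the validity of the truncation and the feasibility of the output. In [1], feasibility has its own proof, with a second chain for each row, two terminal cases, a lemma about sign changes of $r$, and a transfer from $A$ to $A'$.
2. The identity $d_e=\min\{g_e,r^+\}$ replaces their three-case proof that $A'$ is monotone.
3. Closure under unions replaces the lattice theory. We never show that a restricted system is again greedy, so the forbidden-sublattice characterization of modularity is not needed.
4. The single estimate (4), with at most one exceptional term, replaces their separate calculations for the two values of $b$, for the last and the earlier elements, and for the two sign conditions on $r$.

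**Weaker hypotheses.** Parts (a)–(c) use (G3) only to show that each $g_e$ is nondecreasing. They therefore hold under (G1), (G2) and this property, with no condition coupling $A$ to $r$. On $\mathcal L=2^E$, the property is ordinary supermodularity of $r$.

**Computing the correction.** Under (M) the algorithm is unchanged. In general, $\hat x$ is found by scanning the rows, which takes polynomial time for an explicitly given system. If a bound $K\ge b\delta$ is known, the scan can be avoided by setting
$$\tilde x_{e_j}=\max\bigl\{1,\ \lfloor K\,d_{e_j}(S_j)/a'_{E,e_j}\rfloor\bigr\}$$
and all other coordinates to zero. The two cases in the proof of (c) show that $\tilde x\ge\hat x$, so $\tilde x$ is feasible. They also show that the floor can be zero only for the exceptional term. The same summation then gives $c^T\tilde x\le(K+\eta)\,\mathrm{OPT}$.
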